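\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}

\title{Yankee Swap: a Short Proof of Lorenz Dominance\\ for Matroid Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
``Rob Peter to pay Paul''

\raggedleft --- English saying
\end{quote}

\begin{abstract}
Viswanathan and Zick showed that the Yankee Swap algorithm outputs a prioritized Lorenz dominating allocation whenever agents have matroid rank valuations. We give a short proof of this theorem from the definitions. We take an arbitrary rival allocation and update it as the algorithm runs. Each update either raises one agent's utility or moves a unit of utility from a richer agent to a poorer one, and the rival ends with the same utilities as the algorithm. Unlike the earlier proofs, this one does not assume that a Lorenz dominating allocation exists; existence is a consequence. The same argument proves the correctness of General Yankee Swap.
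\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that a university must divide course seats among students, each of whom wants as many suitable classes as their schedule allows. A standard model for such preferences is the class of \emph{matroid rank functions}: every additional good is worth $0$ or $1$, and returns diminish. In this model there is always a \emph{Lorenz dominating} allocation, one that maximizes the total utility of the $k$ worst-off agents for all $k$ at once \citep{BEF}.

\citet{VZa} compute such an allocation with \emph{Yankee Swap}. The poorest agent still in the game takes a good they can use. If that good had an owner, the owner takes a replacement, and so on, until someone takes an unallocated good. An agent who cannot start such a chain leaves the game. The rule is easy to explain, but its published analyses are considerably harder. They start from an optimal allocation supplied by a separate existence theorem, and compare it to the run through nested arguments by contradiction. Our aim is to
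\begin{quote}
\textit{prove that Yankee Swap is correct by an argument about as short as the algorithm.}
\end{quote}

\subsection{Our Contribution}
We reprove the main result of \citet[Theorem 3.5]{VZa} in full, for every priority order and every choice of transfer paths (Theorem~\ref{thm:main}). The proof is one induction over the iterations. Beside the algorithm's allocation $X$ we keep a rival allocation $Y$, initially arbitrary, such that
\begin{quote}
\textit{every agent has at least as much in $Y$ as in $X$, and agents who have left the game have exactly as much.}
\end{quote}
When an agent's utility in $X$ overtakes their utility in $Y$, we repair $Y$ by a transfer path. The missing unit comes from the unallocated pile or from an agent who is still playing. In the latter case the donor is the richer of the two, because the algorithm serves the poorest player first. So repairs never make $Y$ less fair, and once everyone has left, $Y$ has the utilities of $X$.

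The induction needs two elementary lemmas, and we prove both. No outside result is used. Section~\ref{sec:general} adapts the argument to other justice criteria, and Section~\ref{sec:comparison} compares it to the earlier proofs.

\subsection{Related Work}
\citet{BEF} prove that prioritized Lorenz dominating allocations exist and use them to build a truthful mechanism; \citet{BCIZ} study leximin and Nash welfare for the same valuations. Both improve allocations by chains of transfers. Lemma~\ref{lem:path} below is Lemma 3.1 of \citet{VZa}, who trace it to these two papers; our proof of it is a condensed form of theirs. The closest alternative proof of the main theorem is the analysis of General Yankee Swap by \citet{VZb}. The algorithm has also been extended to bivalued valuations \citep{CVZ} and to hierarchies of agents \citep{LBBM}.

There is a parallel literature on polymatroids. \citet{FG} show that handing out units greedily optimizes weakly concave objectives over a polymatroid. \citet{Tamir} proves the existence of least weakly supermajorized (in our terms, Lorenz dominating) integer vectors, and \citet{FM} describe the structure of the fairest elements of an M-convex set. \citet{Goko} apply this theory to matroid rank valuations.

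Modifying a competing solution until it agrees with a greedy one is the classical exchange argument, and Lemma~\ref{lem:pd} is the Pigou--Dalton transfer principle \citep{Dalton,MOA}. We claim neither idea. What we add is their combination through the invariant above, which works directly with the Lorenz order and with an arbitrary rival.

\section{Preliminaries}\label{sec:prelims}
We write $S+g$ for $S\cup\{g\}$, $S-g$ for $S\setminus\{g\}$, and $e_i$ for the $i$-th unit vector. Let $N=\{1,\dots,n\}$ be the \emph{agents} and let $G$ be a set of $m$ \emph{goods}. The valuation $v_i$ of agent $i$ is a \emph{matroid rank function} (MRF): $v_i(\emptyset)=0$, and the marginal gain $v_i(S+g)-v_i(S)$ lies in $\{0,1\}$ and does not increase as $S$ grows. A good is \emph{useful} to an agent holding $S$ if this gain is $1$. A bundle $S$ is \emph{independent} for $i$ if $v_i(S)=|S|$.

An \emph{allocation} $X=(X_0,X_1,\dots,X_n)$ partitions $G$. The unallocated goods $X_0$ are held by a dummy agent $0$, whose valuation is the MRF $v_0(S)=|S|$. The allocation is \emph{non-redundant} if each bundle is independent for its holder, so that utilities equal bundle sizes. We use three standard facts.

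\begin{obs}\label{obs:mrf}
Fix an agent $i\in N+0$.
\begin{enumerate}
\item[(a)] Subsets of independent bundles are independent.
\item[(b)] If $v_i(S)<v_i(T)$, then some $g\in T\setminus S$ is useful to $i$ when holding $S$.
\item[(c)] Every bundle $T$ has an independent subset of the same value.
\end{enumerate}
\end{obs}
\begin{proof}
Part (a) holds because marginal gains are at most $1$. If (b) failed, diminishing gains would give $v_i(T)\le v_i(S\cup T)=v_i(S)$. For (c), start from $S=\emptyset$ and add goods given by (b) until $v_i(S)=v_i(T)$.
\end{proof}

By (c), any allocation can be made non-redundant, without changing the utility of any agent in $N$, by moving goods to agent $0$.

\subsection{Prioritized Lorenz Dominating Allocations}
For $u\in\mathbb{R}^n$, let $L_k(u)$ be the sum of the $k$ smallest entries of $u$. Equivalently,
\[
L_k(u)=\min\Big\{\sum_{h\in S}u_h \;:\; S\subseteq N,\ |S|=k\Big\}.
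\]
We write $u\succeq w$ if $L_k(u)\ge L_k(w)$ for $k=1,\dots,n$. This relation is reflexive and transitive.

A \emph{priority order} is a permutation $\pi$ of $N$, where a smaller $\pi(h)$ means a higher priority. Following \citet{BEF}, set $\eps_h=\pi(h)/n^2$ and define the \emph{augmented utilities} of an allocation $X$ by
\[
u(X)=\big(v_h(X_h)+\eps_h\big)_{h\in N}.
\]
Then $X$ is \emph{Lorenz dominating with respect to $\pi$} if $u(X)\succeq u(Y)$ for every allocation $Y$. It is simply \emph{Lorenz dominating} if the same holds with every $\eps_h$ replaced by $0$.

\section{Yankee Swap}\label{sec:ys}
A \emph{transfer path} in $X$ from $p_1$ to $p_r$ consists of agents $p_1,\dots,p_r\in N+0$ and the following successive moves: for $\ell=1,\dots,r-1$, agent $p_\ell$ takes from $p_{\ell+1}$ a good that is useful to $p_\ell$ at that moment. Agents may repeat, but no good moves twice. We allow the trivial path with $r=1$.

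Every move preserves non-redundancy: the taker adds a useful good, and the giver keeps an independent bundle by Observation~\ref{obs:mrf}(a). If $p_1\neq p_r$, executing the path makes the bundle of $p_1$ one larger and that of $p_r$ one smaller, and changes no other size. If $p_1=p_r$, no size changes.

\subsection{The Algorithm}
Algorithm~\ref{alg:ys} is the algorithm of \citet{VZa}, with $P$ the set of agents still playing.\footnote{Their pseudocode takes the minimum over all agents. Their description and analysis take it over $P$, as we do.} Our analysis allows any choice of path. How to find paths quickly is a separate question, answered in their Sections 3.3 and 3.4, and we do not revisit it.

\begin{algorithm}[ht]
\caption{Yankee Swap}\label{alg:ys}
\begin{algorithmic}[1]
\State $X\gets(G,\emptyset,\dots,\emptyset)$ and $P\gets N$
\While{$P\neq\emptyset$}
  \State Choose $i\in P$ with the smallest $|X_i|$, breaking ties by the smallest $\pi(i)$
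  \If{$X$ has a transfer path from $i$ to $0$}
    \State Execute one such path
  \Else
    \State $P\gets P-i$
  \EndIf
\EndWhile
\State \Return $X$
\end{algorithmic}
\end{algorithm}

The offsets $\eps_h$ increase with $\pi(h)$ and differ by less than $1$. Hence the chosen agent $i$ satisfies
\begin{equation}\label{eq:choice}
|X_i|+\eps_i\;\le\;|X_j|+\eps_j\qquad\text{for all } j\in P.
\end{equation}

\subsection{Analysis}
The first lemma supplies transfer paths.

\begin{lemma}\label{lem:path}
Let $A$ and $B$ be non-redundant allocations, and suppose that $|A_i|<|B_i|$. Then $A$ has a transfer path from $i$ to some $j\in N+0$ with $|A_j|>|B_j|$.
\end{lemma}
\begin{proof}
Among the transfer paths in $A$ that start at $i$ and hand each moved good to its owner under $B$, take a longest one. (The trivial path qualifies, and no path has more than $m$ moves.) Let it end at $j$ and produce the allocation $C$.

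If $|C_j|<|B_j|$, then some $g\in B_j\setminus C_j$ is useful to $j$, by Observation~\ref{obs:mrf}(b). This good has not moved, since otherwise $j$ would hold it. So $j$ can take it and extend the path, which is impossible. Hence $|C_j|\ge|B_j|$. This rules out $j=i$, for then $|C_j|=|A_i|<|B_i|$. Therefore $|A_j|=|C_j|+1>|B_j|$.
\end{proof}

The second lemma says that gifts, and transfers from rich to poor, do no harm.

\begin{lemma}\label{lem:pd}
For every $u\in\mathbb{R}^n$ we have $u+e_i\succeq u$. If $u_i\le u_j-1$, then also $u+e_i-e_j\succeq u$.
\end{lemma}
\begin{proof}
The sum over a $k$-element set $S$ can drop only in the second case, and only if $j\in S$ and $i\notin S$. The new sum is then $\sum_{h\in S}u_h-1\ge\sum_{h\in S-j+i}u_h\ge L_k(u)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For any MRF valuations and any priority order $\pi$, Yankee Swap stops within $n+m$ iterations. Its output is non-redundant and Lorenz dominating with respect to $\pi$.
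\end{theorem}
\begin{proof}
Each iteration lowers $|P|+|X_0|$ by one, and $X$ is non-redundant throughout.

Let $Y$ be any allocation; we may assume it is non-redundant. As the algorithm runs we update $Y$ by transfer paths, so that no $L_k(u(Y))$ ever decreases and
\begin{equation}\label{eq:inv}
|X_h|\le|Y_h|\ \text{ for all } h\in N,\qquad\text{with equality if } h\notin P. \tag{$*$}
\end{equation}
This suffices: at the end $P=\emptyset$, so $u(X)$ equals the final $u(Y)$, which dominates the initial one.

At the start, \eqref{eq:inv} is trivial. Suppose it holds at the beginning of an iteration in which $i$ is chosen.

\smallskip\noindent
\textbf{Case 1: $i$ leaves $P$.} If $|X_i|<|Y_i|$, then Lemma~\ref{lem:path} gives a transfer path in $X$ from $i$ to some $j$ with $|X_j|>|Y_j|$. By \eqref{eq:inv} we have $j=0$, so $i$ would not have left. Thus $|X_i|=|Y_i|$, and \eqref{eq:inv} persists.

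\smallskip\noindent
\textbf{Case 2: $i$ executes a path, turning $X$ into $X'$.} If $|X'_i|\le|Y_i|$, then \eqref{eq:inv} persists. Otherwise $|Y_i|=|X_i|=|X'_i|-1$, and Lemma~\ref{lem:path} gives a transfer path \emph{in $Y$} from $i$ to some $j\neq i$ with $|Y_j|>|X'_j|$. If $j\neq0$, then $|Y_j|>|X_j|$, so $j\in P$ by \eqref{eq:inv}, and \eqref{eq:choice} yields
\[
|Y_i|+\eps_i\;=\;|X_i|+\eps_i\;\le\;|X_j|+\eps_j\;\le\;|Y_j|+\eps_j-1 .
\]
Execute this path in $Y$. Agent $i$ gains the unit it lacked, and $j\in P+0$ loses a unit it could spare, so \eqref{eq:inv} holds for $X'$. The vector $u(Y)$ changes by $e_i$ if $j=0$, and by $e_i-e_j$ otherwise. By Lemma~\ref{lem:pd}, no $L_k(u(Y))$ decreases.
\end{proof}

The proof uses the offsets only through \eqref{eq:choice}, which remains true when they are all $0$. So the output is also Lorenz dominating for the original valuations, and this holds however ties are broken. In particular, we recover the existence of Lorenz dominating and prioritized Lorenz dominating allocations, due to \citet{BEF}.

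\subsection{Other Justice Criteria}\label{sec:general}
This subsection is not needed for Theorem~\ref{thm:main}. It shows that the same induction gives the correctness theorem for General Yankee Swap \citep{VZb}.

Let $\succeq_\Psi$ be a total preorder on $\mathbb{Z}_{\ge0}^n$. For each $h\in N$, let $\phi_h$ be a non-increasing function from $\mathbb{Z}_{\ge0}$ to a common totally ordered set. Assume that, for all $z$, $i$ and $j$,
\begin{enumerate}
\item[(i)] $z+e_i\succ_\Psi z$;
\item[(ii)] if $\phi_i(z_i)\ge\phi_j(z_j)$, then $z+e_i\succeq_\Psi z+e_j$, strictly so if $\phi_i(z_i)>\phi_j(z_j)$.
\end{enumerate}
Conditions (C1) and (C2) of \citet{VZb} imply these assumptions. General Yankee Swap is Algorithm~\ref{alg:ys} with a different selection rule: it chooses $i\in P$ with the largest $\phi_i(|X_i|)$, breaking ties by the smallest index.

\begin{theorem}
Among the utility vectors of all allocations, that of the output of General Yankee Swap maximizes $\Psi$ and is the lexicographically greatest maximizer.
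\end{theorem}
\begin{proof}
Order vectors by $\Psi$, breaking ties lexicographically. Maintain $Y$ as in Theorem~\ref{thm:main}; preserving \eqref{eq:inv} did not depend on the selection rule. It suffices to check that each update moves the utility vector $y$ of $Y$ up in this order. If $j=0$, use (i). Otherwise put $z=y-e_j$, so that the update replaces $z+e_j$ by $z+e_i$. Since $z_i=|X_i|$, $j\in P$ and $z_j\ge|X_j|$,
\[
\phi_i(z_i)\;\ge\;\phi_j(|X_j|)\;\ge\;\phi_j(z_j).
\]
By (ii), $z+e_i\succeq_\Psi z+e_j$. If this is not strict, then both inequalities above are equalities. The tie-breaking rule then gives $i<j$, so $z+e_i$ is lexicographically greater.
\end{proof}

\subsection{Comparison to Earlier Proofs}\label{sec:comparison}
The proof of \citet{VZa} also rests on Lemma~\ref{lem:path}. In addition, it imports the existence of a prioritized Lorenz dominating allocation from \citet{BEF} and bounds bundle sizes along the run (their Lemma 3.4). It then selects an extremal agent who is worse off than in the optimum. Its main step (their Lemma 3.6) selects a second extremal agent and compares two sorted utility vectors entry by entry. All of this is replaced here by \eqref{eq:inv} and Lemma~\ref{lem:pd}.

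The proof of \citet{VZb} avoids sorted vectors, but keeps an extremal optimum, two extremal agents and the nested contradiction, and it examines two different past iterations. It treats total orders only, and reaches Lorenz dominance through leximin, a step that again needs the existence theorem. Our proof looks at one iteration at a time and never selects an optimum, so it applies to the partial order itself.

One can also assemble a proof from polymatroid theory. One must show that the achievable utility vectors form a discrete polymatroid and that transfer paths detect its feasible increments, which is the work of Lemma~\ref{lem:path}. One then applies a greedy theorem such as that of \citet{FG}, and passes from concave objectives to the Lorenz order. The two cases in the proof of Theorem~\ref{thm:main} are shorter than the results this route cites, and they need none of that theory.

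\section{Conclusions and Future Work}
Any allocation can be brought to the utilities of Yankee Swap by gifts and by transfers from richer to poorer agents, and the run of the algorithm dictates the order in which to make them. This proves at once that prioritized Lorenz dominating allocations exist and that Yankee Swap finds one. It would be interesting to know whether a similar invariant shortens the analysis for bivalued submodular valuations \citep{CVZ}, where the rival would have to track goods of two different values.

\end{document}
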